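# A short proof of the Erdmann–Lim–Tan theorem on the complexity of the Lie module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p^m$ be the largest power of $p$ dividing $n$. Erdmann, Lim and Tan proved that the Lie module $\mathrm{Lie}(n)$ has complexity at most $m$ in characteristic $p$, and they reduced the computation of this complexity to $p$-power degrees. We prove both results from the Jacobi identity and basic homological algebra. The reduction comes from a single explicit isomorphism. A short independent argument then shows that the complexity equals $m$, a theorem of Cohen, Hemmer and Nakano.

## 1. Introduction

Let $F$ be a field of characteristic $p>0$. All modules are finite-dimensional. For a finite group $G$, the *complexity* $c_G(M)$ of an $FG$-module $M$ is the least integer $c\ge0$ such that the $j$-th term of its minimal projective resolution has dimension $O(j^{c-1})$. The *Lie module* is
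$$\mathrm{Lie}(n)=FS_n\,\omega_n,\qquad \omega_n=(1-d_2)\cdots(1-d_n),\qquad d_i=(i,i-1,\dots,1),$$
with permutations composed from right to left. Write $c(n)=c_{S_n}(\mathrm{Lie}(n))$.

**Theorem A.** *Let $n=p^mk$ with $p\nmid k$. Then:*

1. *$c(n)\le m$;*
2. *$c(d)\le c(n)$ for every divisor $d$ of $n$;*
3. *$c(n)=c(p^m)$.*

*In particular, $c(n)=\max\{c(p^i):1\le i\le m\}$ if $m\ge1$.*

Part (1) and the last assertion for $k>1$ are the main results of Erdmann, Lim and Tan [ELT, §3].

### Previous proofs

In [ELT], the upper bound comes from the freeness of $\mathrm{Lie}(n)$ over $S_{n-1}$, combined with rank varieties and the classification of the maximal elementary abelian $p$-subgroups of $S_n$. The reduction to $p$-powers is the harder part. It uses the Bryant–Schocker decomposition of Lie powers [BS], a further structure theorem for its summands, a formula for the Schur functor on Lie powers, and a complexity calculation for wreath products.

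Cohen, Hemmer and Nakano [CHN] later proved that $c(n)=m$, as conjectured in [ELT]. This implies Theorem A. They combine a theorem of Hemmer and Nakano on Young subgroups with the homology calculations of Arone and Kankaanrinta [AK], which rest on Goodwillie calculus and Dyer–Lashof operations.

Parts (2) and (3) can also be deduced from the branching rule for Young subgroups of Arone [A] and Arone–Brantner [AB]. That rule is a full decomposition, indexed by bases of free Lie algebras.

### What is new

The statements are known, and the contribution is the proof. The key observation is that no decomposition theorem is needed. On restriction to $S_d\times S_{n-d}$, the module $\mathrm{Lie}(n)$ is $\mathrm{Lie}(d)$ tensored with a permutation module. The group $S_{n-d}$ acts freely on the permuted set, and when $d\mid n$ a diagonal copy of $S_d$ has a fixed point. These two facts give the two inequalities in (3).

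The tensor formula is a multilinear form of Lazard elimination [Bo, Ch. II, §2.9], which is also one of the ingredients of [BS]. It has a topological counterpart in the "symmetry breaking" theorem of [AB]. We prove it directly. For (1) we keep the idea of [ELT] of using freeness over a point stabiliser, but we apply it to a Sylow subgroup, so that no varieties are needed.

Sections 2–4 contain the complete proof of Theorem A and assume no results about Lie modules or free Lie algebras. Section 5 is a supplement giving a short proof that $c(n)=m$.

## 2. Standard facts about complexity

**(C1)** *Restriction and induction do not increase complexity. The complexity of a finite direct sum is the maximum of the complexities of its summands.*

Both functors preserve projective resolutions and multiply dimensions by a constant. Minimal resolutions are additive.

**(C2)** *If $H\le G$ has index prime to $p$, then $c_G(M)=c_H(M)$.*

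This follows from (C1), since $M$ is a direct summand of $\mathrm{Ind}_H^G\mathrm{Res}^G_HM$.

**(C3)** *Over a $p$-group $P$, the $j$-th term of the minimal resolution of $M$ is free of rank $\dim H_j(P,M)$.*

This holds because $FP$ is local with residue field $F$.

**(C4)** *If $Q$ has index $p^a$ in a $p$-group $P$, then $c_P(M)\le c_Q(M)+a$.*

By induction we may assume $a=1$, so that $Q$ is normal and $P/Q$ is cyclic. Each homology group of a finite cyclic group is a subquotient of the coefficient module. The Lyndon–Hochschild–Serre spectral sequence therefore gives
$$\dim H_j(P,M)\le\sum_{i=0}^j\dim H_i(Q,M).$$
Now apply (C3).

## 3. Restricting the Lie module

Let $X$ be a set of $n\ge1$ letters. We work in the free associative $F$-algebra on $X$, with $[a,b]=ab-ba$. Brackets are left-normed, so $[a,b,c]=[[a,b],c]$. For a word $u=u_1\cdots u_r$, put $[u]=[u_1,\dots,u_r]$, with $[u]=u$ if $r=1$.

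Let $\mathrm{Lie}(X)$ be the span of all Lie monomials that use each letter of $X$ exactly once. The symmetric group $S_X$ acts on it by permuting the letters. The first lemma is classical.

**Lemma 1.** *Fix $x\in X$. The elements $[u]$, where $u$ runs over the orderings of $X$ that begin with $x$, form a basis of $\mathrm{Lie}(X)$. Hence $\dim\mathrm{Lie}(X)=(n-1)!$, and $\mathrm{Lie}(X)$ is free over every subgroup of $S_X$ that fixes $x$.*

*Proof.* By antisymmetry, each Lie monomial in question equals $\pm[x,a_1,\dots,a_r]$ for some Lie monomials $a_i$. Repeated use of the Jacobi identity
$$[b,[a,a']]=[b,a,a']-[b,a',a]$$
breaks the $a_i$ into single letters. So the elements $[u]$ span. They are independent because $u$ is the only word beginning with $x$ in the expansion of $[u]$, and it has coefficient $1$. A subgroup fixing $x$ permutes this basis freely. ∎

For $X=\{1,\dots,n\}$, identify $\sigma\in S_n$ with the word $\sigma(1)\cdots\sigma(n)$. Right multiplication by $d_i$ moves the $i$-th letter to the front, so $\sigma\omega_n=[\sigma(1),\dots,\sigma(n)]$. Thus $\mathrm{Lie}(X)=\mathrm{Lie}(n)$ by Lemma 1.

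Now let $X=Y\sqcup Z$ with $|Y|=d\ge1$. Let $\Omega$ be the set of families of words $w=(w_y)_{y\in Y}$ such that

- each $w_y$ consists of $y$ followed by zero or more letters of $Z$;
- each letter of $Z$ occurs exactly once in the whole family.

The group $S_Y\times S_Z$ acts on $\Omega$ by permuting letters: $(gw)_{gy}=g(w_y)$. It acts on $\mathrm{Lie}(Y)$ through $S_Y$.

**Lemma 2.** *Substituting $[w_y]$ for each letter $y$ gives an isomorphism of $F(S_Y\times S_Z)$-modules*
$$\varphi:\mathrm{Lie}(Y)\otimes F\Omega\longrightarrow\mathrm{Lie}(X),\qquad f\otimes w\longmapsto f\big(([w_y])_{y\in Y}\big).$$

*Proof.* Substitution commutes with renaming letters, so $\varphi$ is equivariant.

Each element of $\Omega$ arises in exactly one way by starting with the one-letter words $y$ and inserting the letters of $Z$ in a fixed order, each immediately after a letter already present. Hence $|\Omega|=d(d+1)\cdots(n-1)$. By Lemma 1, both sides have dimension $(n-1)!$. It remains to show that $\varphi$ is onto.

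Let $L$ be the Lie algebra generated by all $[y,z_1,\dots,z_r]$ with $y\in Y$, $z_i\in Z$ and $r\ge0$. It is closed under $[-,y]$ for $y\in Y$, since $y\in L$. It is closed under $[-,z]$ for $z\in Z$, since this derivation sends generators to generators. So $L$ contains $[u]$ for every word $u$ beginning in $Y$. By Lemma 1, it contains $\mathrm{Lie}(X)$.

Thus every element of $\mathrm{Lie}(X)$ is a linear combination of Lie monomials in these generators. Each such monomial is homogeneous in every letter, so we may keep only those that use each letter of $X$ exactly once. These lie in the image of $\varphi$. ∎

## 4. Proof of Theorem A

**(1)** Let $P$ be a Sylow $p$-subgroup of $S_n$. Its orbit sizes are powers of $p$ with sum $n$. Since $p^{m+1}\nmid n$, some point stabiliser $Q\le P$ has index at most $p^m$. By Lemma 1, $c_Q(\mathrm{Lie}(n))=0$. By (C2) and (C4),
$$c(n)=c_P(\mathrm{Lie}(n))\le m.$$

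**(2)** Arrange $X$ in a rectangle with $d$ rows, and let $Y$ be the first column. Let $D\cong S_d$ be the subgroup of $S_Y\times S_Z$ that permutes the rows and preserves each column. The rows, read as words, form an element $w\in\Omega$ fixed by $D$. So $Fw$ is a trivial direct summand of the $FD$-module $F\Omega$. By Lemma 2, $\mathrm{Lie}(d)$ is a direct summand of the restriction of $\mathrm{Lie}(n)$ to $D$. Hence $c(d)\le c(n)$ by (C1).

**(3)** Take $|Y|=q=p^m$ and $G=S_Y\times S_Z$. Since $(1+t)^n\equiv(1+t^q)^k\pmod p$, the index of $G$ in $S_X$ is $\binom nq\equiv k\not\equiv0\pmod p$. Splitting $\Omega$ into $G$-orbits, Lemma 2 gives
$$\mathrm{Res}_G\,\mathrm{Lie}(X)\cong\bigoplus_w\mathrm{Ind}_{G_w}^G\mathrm{Lie}(Y),$$
where $w$ runs over orbit representatives and $G_w$ is the stabiliser of $w$.

An element of $G_w$ that fixes $Y$ pointwise fixes every word $w_y$, and therefore every letter. So the projection $G_w\to S_Y$ is injective, and the $FG_w$-module $\mathrm{Lie}(Y)$ is the restriction of $\mathrm{Lie}(q)$ to a subgroup of $S_q$. By (C2) and (C1),
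$$c(n)=c_G(\mathrm{Lie}(X))\le\max_w c_{G_w}(\mathrm{Lie}(Y))\le c(q).$$
The reverse inequality is (2).

Finally, (2) and (3) give $c(p^i)\le c(n)=c(p^m)$ for all $i\le m$. This proves the last assertion. ∎

## 5. Supplement: the exact value

**Theorem B** (Cohen–Hemmer–Nakano). *If $n=p^mk$ with $p\nmid k$, then $c(n)=m$.*

For $q\ge2$, let $\Pi_q$ be the poset of partitions of a $q$-element set, with the finest and coarsest partitions removed. We use two classical facts about order complexes.

**(P1)** The reduced integral cohomology of $\Pi_q$ is free and concentrated in degree $q-3$. There it is isomorphic, as an $S_q$-module, to the integral Lie module twisted by the sign character. Consequently, the only non-zero reduced cohomology over $F$ is
$$\widetilde H^{q-3}(\Pi_q;F)\cong\mathrm{Lie}(q)\otimes\mathrm{sgn}.$$
See [Ba], or [R, 2.5, 2.7, 3.4 and 4.1]. For $q=2$ the poset is empty and the statement is immediate.

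**(P2)** For $m\ge1$, the poset of proper non-zero subspaces of $\mathbb F_p^m$ has reduced Euler characteristic $(-1)^mp^{m(m-1)/2}$ [S, Proposition 3.8.6 and Example 3.10.2]. This integer is non-zero, so the reduced cohomology over $F$ is non-zero.

The proof is a fixed-point argument in the style of Borel and Quillen [Q]. The description of the fixed points is well known; see [ADL].

*Proof of Theorem B.* By Theorem A, it suffices to show that $c(q)\ge m$ for $q=p^m$ and $m\ge1$. Let $E=(C_p)^m$ act on itself by translation, so that $E\le S_q$. The $E$-invariant partitions of $E$ are the partitions into cosets of a subgroup. So the fixed poset $\Pi_q^E$ is the poset in (P2).

Let $C$ and $C'$ be the reduced cochain complexes over $F$ of $\Pi_q$ and $\Pi_q^E$. Restriction gives an exact sequence of bounded complexes of $FE$-modules
$$0\to K\to C\to C'\to0.$$
For such a complex $B$, place $B^i$ in homological degree $-i$ and let $h_j(B)$ be the dimension of the hyperhomology group $H_j(E;B)$. The long exact sequence gives
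$$h_j(C)\ge h_j(C')-h_{j-1}(K).\tag{$*$}$$
We estimate the three terms as $j\to\infty$, using $\dim H_j((C_p)^r,F)=\binom{j+r-1}{r-1}$ for $r\ge1$.

- The sign character over $F$ is trivial on the $p$-group $E$. So (P1) gives $h_j(C)=\dim H_{j+q-3}(E,\mathrm{Lie}(q))$.

- The group $E$ acts trivially on $C'$. By the Künneth formula,
$$h_j(C')=\sum_i\dim H^i(C')\cdot\dim H_{j+i}(E,F).$$
By (P2), this is asymptotic to a positive constant times $j^{m-1}$.

- The complex $K$ has a basis, permuted by $E$, indexed by the chains of $\Pi_q$ not contained in $\Pi_q^E$. None of these chains is stabilised by $E$, because an order-preserving permutation of a finite chain is the identity. So each $K^i$ is a sum of modules $F[E/H]$ with $H$ of rank less than $m$. Shapiro's lemma gives
$$h_j(K)\le\sum_i\dim H_{j+i}(E,K^i)=o(j^{m-1}).$$

By $(*)$, there is an $\varepsilon>0$ such that $\dim H_j(E,\mathrm{Lie}(q))\ge\varepsilon j^{m-1}$ for all large $j$. By (C1) and (C3), $c(q)\ge c_E(\mathrm{Lie}(q))\ge m$. ∎
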